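\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Orders of B-pluricanonical representations]
{The orders of log pluricanonical representations of log Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ram}{Ram}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathbf m}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
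\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine which roots of unity occur in the B-pluricanonical representations of $d$-dimensional lc pairs with $m(K_X+\Delta)\sim0$, for every $d$ and all $m$ large in terms of $d$. Their orders are exactly the Fano indices of $\frac1m$-lc weighted projective stacks of dimension at most $d$, and they are listed by an elementary recursion. In dimension $2$ we determine the orders for every $m\geq3$. As applications, we obtain the optimal bound for these representations and all the indices of $m(K_X+\Delta)$ for hyperstandard coefficients.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a projective connected lc pair of dimension $d$ with $m(K_X+\Delta)\sim0$. Its B-birational maps act on the line $H^0(X,m(K_X+\Delta))$ through the B-pluricanonical representation $\rho_m\colon\Bir(X,\Delta)\to\CC^*$. The image is finite by Fujino--Gongyo \cite{FG}, hence cyclic, and $\rho_{km}=\rho_m^k$. So the possible images are governed by the set
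$$
\cI(d,m)=\{\text{order of }\rho_m(g)\mid (X,\Delta)\text{ as above},\ g\in\Bir(X,\Delta)\}.
$$

Jiang--Liu \cite[Theorem 1.4]{JL} proved that $\cI(2,m)$ is finite. Their conjecture that $\cI(d,m)$ is always finite was recently settled by OpenAI \cite[Theorem 6.1]{OAI} for klt pairs; see Hu--Liu--Shen \cite[Corollary 1.5]{HLS} for lc pairs. In this paper, we compute the set $\cI(d,m)$ itself. The answer is expressed in the following terms.

\begin{defn}\label{def-weights}
A \emph{weight system} of dimension $n\geq0$ is a tuple $k=(k_0,\dots,k_n)$ of positive integers with greatest common divisor $1$. Put $|k|=\sum k_i$, and let $u_0,\dots,u_n$ be the images of the standard basis in the lattice $M(k)=\Z^{n+1}/\Z k$. A \emph{relation} is a vector $w\in\Z^{n+1}$ with $\sum k_iw_i=0$. We regard it as the linear form on $M(k)$ with $w(u_i)=w_i$. For $\mm=(m_0,\dots,m_n)\in\Z_{>0}^{n+1}$, we say that $k$ is
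\begin{itemize}
\item \emph{$\mm$-lc} if $0$ is the only interior lattice point of $\conv(u_i/m_i)$;
\item \emph{$\mm$-spanning} if the relations with $w_i\geq-m_i$ for all $i$ generate the dual space of $M(k)_{\mathbb R}$ as a convex cone.
\end{itemize}
Now take $\mm=(m,\dots,m)$ and $n\leq d$. Let $\cW(d,m)$ be the set of the numbers $|k|$ with $k$ $\mm$-lc, and let $\cT(d,m)$ be the set of divisors of the numbers $|k|$ with $k$ $\mm$-spanning.
\end{defn}

Thus $\cW(d,m)$ consists of the Fano indices of the $\frac1m$-lc weighted projective stacks $\PP(k)$ of dimension at most $d$.

\begin{defn}\label{def-R}
Start from $(1,\dots,1)$ with at least $2$ and at most $d+1$ entries. As long as more than two entries remain, make a move
$$
(a_0,a_1,\dots,a_n)\longmapsto(a_1+h_1a_0,\dots,a_n+h_na_0),\qquad 1\leq h_i\leq ma_i,
$$
with integers $h_i$. From the final pair $(a,b)$ form a number
$$
pa+qb,\qquad 1\leq p\leq mb,\quad 1\leq q\leq ma,\quad\gcd(p,q)=1.
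$$
Let $\cR(d,m)$ consist of $1$ and all numbers obtained in this way.
\end{defn}

\begin{thm}\label{main}
For every positive integer $d$ there is an integer $m_0(d)\geq2$ such that, for all $m\geq m_0(d)$,
$$
\cI(d,m)=\cT(d,m)=\cW(d,m)=\cR(d,m).
$$
\end{thm}

The geometric reason is that large orders only occur on toric varieties. We call $g\in\Bir(X,\Delta)$ \emph{toric} if $(X,\Delta)$ is B-birational to a pair $(X',\Delta')$ with $\Delta'\geq0$, where $X'$ is a projective toric variety on which $g$ acts as an element of the torus. The divisor $\Delta'$ need not be torus invariant.

\begin{thm}[{=Theorem \ref{thm-klt} + Theorem \ref{thm-nonklt}}]\label{main-toric}
Fix $d\geq1$ and $\epsilon>0$, and let $m$ be sufficiently large. Let $(X,\Delta)$ be a projective connected lc pair of dimension $d$ with $m(K_X+\Delta)\sim0$. If $\rho_m(g)$ has order at least $m^{2^d-2+\epsilon}$, then $(X,\Delta)$ is klt, $\Bir(X,\Delta)$ is finite, and $g$ is toric.
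\end{thm}

For surfaces we can also treat small $m$. The cases $m\leq2$ reduce to K3 surfaces, see Remark \ref{rem-K3}.

\begin{thm}\label{main-surface}
For every $m\geq3$ we have $\cI(2,m)=\cT(2,m)$. The largest element of this set is $(m+1)(2m^2+2m-1)$.
\end{thm}

As applications, we find the best constant in \cite[Conjecture 1.1]{JL} for large $m$, the growth of the best common exponent, and the indices of log Calabi--Yau pairs with hyperstandard coefficients. Put $y_1=m$ and $y_{j+1}=y_j(y_j+1)$.

\begin{cor}\label{cor-bound}
For $m\geq m_0(d)$, the maximum of $|\rho_m(\Bir(X,\Delta))|$ in dimension $d$ is $y_d(2y_d-1)/m$. As $m\to\infty$, the set $\cI(d,m)$ contains every positive integer up to $(2-o(1))m^{2^d-1}$, and the logarithm of its least common multiple is $(2+o(1))m^{2^d-1}$.
\end{cor}

\begin{cor}\label{cor-index}
Assume that $m\geq m_0(d)$, or that $d=2$ and $m\geq3$. Let $(X,\Delta)$ run through the projective connected lc pairs of dimension $d$ with $K_X+\Delta\sim_\Q0$ and coefficients in $\{1-\frac a{mb}\mid a,b\in\Z,\ 0\leq a\leq m,\ b\geq1\}$. Then the least $N>0$ with $Nm(K_X+\Delta)\sim0$ takes exactly the values in $\cT(d,m)$.
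\end{cor}

\begin{rem}
Our $m_0(d)$ is not effective, and we do not determine $\cI(d,m)$ for $d\geq3$ and small $m$. Some restriction on $m$ is needed in Theorem \ref{main}, since $50$ lies in $\cI(2,3)$ but not in $\cR(2,3)$. For $m=2$, the numbers $y_d(2y_d-1)=6,66,3486,\dots$ are the indices which Esser--Totaro--Wang \cite{ETW} constructed and conjectured to be maximal for standard coefficients. We do not prove that conjecture. H.~Liu \cite{Liu} showed that these numbers bound the Fano indices of canonical weighted projective spaces. He also conjectured that such Fano indices are, apart from small values, the indices of terminal Calabi--Yau varieties \cite[Conjecture 1.5]{Liu}. The equality $\cI=\cW$ is a $\frac1m$-lc analogue of this prediction.
\end{rem}

As in \cite[Lemma 2.7]{JL}, we control roots of unity by Betti numbers of cyclic coverings. As in \cite{OAI}, the Matsumura--Wang decomposition and a Hodge rank bound (Theorem \ref{HLS}) reduce the problem to rationally connected pairs. We study these through towers of Mori fibre spaces, following \cite{BDCS}, and construct a projection to $(\PP^1)^d$ with a small branch divisor. Its size has the same exponent as the sharp anticanonical volume bound of Bie--Du--Yu \cite{BDY}, which we do not use. A symmetry of large order then forces the branch divisor to be toric.

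\section{Preliminaries}

\subsection{Notation and conventions}
We work over $\CC$ and follow \cite{KM}. The integer $d$ is fixed. The letters $C,c$ denote positive constants depending only on $d$, which may change from line to line. Terms $o(1)$ tend to $0$ as $m\to\infty$, uniformly in the pair. We write $a\asymp b$ if $a/b$ stays between two positive constants. Euler's function satisfies $\log\varphi(n)/\log n\to1$. A \emph{valuation} is a positive rational multiple of $\ord_E$ for a prime divisor $E$ on some model. We write $D=D^+-D^-$ for the decomposition of a divisor into its positive and negative parts.

\subsection{Pluricanonical forms}
Let $\omega\neq0$ be a rational $q$-canonical form. On each normal model $Y$ we put $B_Y=-\frac1q\operatorname{div}\omega$. The log discrepancy $A_\omega(E)=1-\operatorname{coeff}_EB_Y$ extends to valuations by homogeneity. We call $\omega$ \emph{klt} if $A_\omega>0$. In that case the measure $|\omega|^{2/q}$ is finite.

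A projective connected pair $(X,B)$ with $m(K_X+B)\sim0$ has an $m$-canonical form $\omega$ with $B=B_X$, unique up to a scalar. We have $g^*\omega=\rho_m(g)\omega$ for $g\in\Bir(X,B)$.

\subsection{Cyclic coverings}
Let $\omega$ be a klt $m$-canonical form in dimension $n$. Let $V$ be a smooth projective model of the covering of degree $m$, possibly disconnected, on which $\omega=\eta^m$. The $n$-form $\eta$ is holomorphic. We denote by $r(\omega)$ the dimension of the $\Q$-span of the periods of $\eta$.

\begin{lem}\label{periods}
\begin{enumerate}
\item $r(\omega)$ is unchanged by generically finite pullback.
\item $r(\omega)\leq b_n(V^\circ)$ for every dense open subset $V^\circ\subset V$.
\item If $g$ is birational and $g^*\omega=\lambda\omega$ with $\lambda$ of order $N$, then $\varphi(mN)\leq r(\omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
A surjective morphism of smooth projective varieties is surjective on rational homology. So pullback preserves the span of the periods, which gives (1). The kernel of $H^n(V,\Q)\to H^n(V^\circ,\Q)$ is a Hodge substructure without $(n,0)$-part. A complementary substructure has dimension at most $b_n(V^\circ)$, and its complexification contains $\eta$. This gives (2). In (3), for each $\zeta$ with $\zeta^m=\lambda$ there is a lift of $g$ multiplying $\eta$ by $\zeta$. Hence the span of the periods is a nonzero vector space over the $mN$-th cyclotomic field.
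\end{proof}

We use the following result from a recent preprint, which builds on \cite[Theorem 5.1]{OAI}. It is not needed for Theorem \ref{main-surface}.

\begin{thm}[{\cite[Theorem 1.8(ii)]{HLS}}]\label{HLS}
Let $Y$ be a projective canonical variety of dimension at most $d$ with $K_Y\sim0$. Then the rational Hodge structure generated by the top form on a resolution of $Y$ has rank at most $C$. Moreover, there is an integer $I=I(d)\geq2$ such that $IK_X\sim0$ for every projective klt variety $X$ of dimension at most $d$ with $K_X\sim_\Q0$.
\end{thm}

\section{Toric pairs}

In this section, we assume that $m\geq2$ and compare the sets $\cT$, $\cW$ and $\cR$.

\begin{lem}\label{toric}
The orders of $\rho_m(g)$, for toric $g$ on $d$-dimensional klt pairs with $m(K_X+B)\sim0$, form the set $\cT(d,m)$. Each $N\in\cT(d,m)$ is realized by an automorphism $g$ of order $N$.
\end{lem}

\begin{proof}
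Let $X$ be toric and let $\theta$ be an invariant volume form on the torus. Write $\omega=\theta^m/f$. As $B\geq0$, the function $f$ is a Laurent polynomial. Let $\mathcal S$ be its set of exponents. The toric valuation given by $w$ has log discrepancy $-\frac1m\min_{u\in\mathcal S}w(u)$. Hence $0\in\conv\mathcal S$, and every ray generator satisfies $w\geq-m$ on $\mathcal S$. Take a minimal subset $\{u_0,\dots,u_n\}\subset\mathcal S$ with $0$ in its convex hull. It generates a lattice $M(k)$ with $n\leq d$. Restricting the ray generators to this lattice shows that $k$ is $(m,\dots,m)$-spanning. All the characters $\chi^{u_i}$ take the value $\rho_m(g)^{-1}$ at $g$, so $\rho_m(g)^{|k|}=1$.

Conversely, let $k$ be $(m,\dots,m)$-spanning. On the torus with character lattice $M(k)$, put $f=\sum\chi^{u_i}$ and $\omega=\theta^m/f$. Let $X$ be given by the face fan of the convex hull of the relations with all $w_i\geq-m$. Then $B_X\geq0$. The $u_i$ are affinely independent, so $f$ is Newton nondegenerate. On a suitable toric resolution the boundary is therefore snc, with coefficients less than $1$. Thus $(X,B_X)$ is klt. If $\zeta^{|k|}=1$, the equations $\chi^{u_i}(g)=\zeta^{-1}$ define an element $g$ of the same order as $\zeta$, with $\rho_m(g)=\zeta$. If $n<d$, we multiply by copies of $\PP^1$ with $2m$ points of coefficient $\frac1m$.
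\end{proof}

\begin{lem}\label{R}
\begin{enumerate}
\item An $\mm$-spanning weight system is $\mm$-lc.
\item $\cR(d,m)\subset\cT(d,m)\cap\cW(d,m)$.
\item $\max\cR(d,m)=y_d(2y_d-1)/m$.
\item $\cR(d,m)$ contains every positive integer up to $(2-o(1))m^{2^d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For a lattice point $z\neq0$ there is a relation with $w_i\geq-m_i$ and $w(z)\leq-1$. But $w>-1$ on the interior of $\conv(u_i/m_i)$.

(2) The system $(p,q)$ is $(ma,mb)$-spanning, by the relations $\pm(q,-p)$. Consider a move $\mathbf a\mapsto\mathbf a'$ and an $m\mathbf a'$-spanning system $(k_1,\dots,k_n)$. Put $k_0=\sum h_ik_i$, so that $\sum_{i\geq0} k_ia_i=\sum_{i\geq1} k_ia_i'$. Take the relation $w^0=(1,-h_1,\dots,-h_n)$ and the relations $(0,w')-ma_0w^0$, where $w'$ is a relation with $w_i'\geq-ma_i'$. They show that $(k_0,\dots,k_n)$ is $m\mathbf a$-spanning. Going back to $\mathbf a=(1,\dots,1)$, we get a spanning system with $|k|=pa+qb$.

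(3) After $j$ moves all entries are at most $y_{j+1}/m$, with equality for the largest choices of $h_i$. So $p,q\leq y_d$, and coprimality gives $p+q\leq2y_d-1$. Equality is attained.

(4) After $j$ moves we can reach a tuple $(a,\dots,a,b)$ with $\gcd(a,b)=1$ and $a\sim b\sim m^{2^j-1}$. Indeed, we can pass from $(a,b)$ to $(aP,b(1+ma))$, where $P$ is the largest prime not exceeding $ma$. Take $j=d-1$, and choose integers with $\alpha a+\beta b=1$.

Fix $0<\epsilon<1$ and let $\epsilon\leq N/m^{2^d-1}\leq2-\epsilon$. The solutions of $pa+qb=N$ are $(p,q)=N(\alpha,\beta)+t(b,-a)$, and $\gcd(p,q)=\gcd(N,t)$. For large $m$, the inequalities $0<p\leq mb$ and $0<q\leq ma$ hold for $t$ in an interval of length at least $\epsilon m/2$. By inclusion--exclusion, this interval contains at least $\epsilon m\varphi(N)/(2N)-N^{o(1)}>0$ integers prime to $N$. So $N\in\cR(d,m)$. Finally, $\cR(d,m)$ increases with $m$, these ranges of $N$ overlap for consecutive large $m$, and $\cR(1,m)$ contains $1,\dots,m+1$.
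\end{proof}

For an $\mm$-lc system $k$ of dimension $n\geq1$, put $S=\conv(u_i/m_i)$ and
$$
D=\sum k_im_i,\qquad x_i=\frac{k_i}D,\qquad \pi_j=\prod_{i<j}x_i,\qquad\sigma_j=\sum_{i\geq j}m_ix_i.
$$
The next lemma is a variant of the inequalities of Pikhurko \cite{Pik} and Averkov \cite{Ave}, with the same proof; see also \cite{Zou}.

\begin{lem}\label{mink}
For any ordering of the indices and $0\leq j\leq n$, we have $\gcd(k_j,\dots,k_n)\,\pi_j\leq\sigma_j$. In particular, $\pi_n\leq m_n/D$.
\end{lem}

\begin{proof}
The point $z=\sum p_iu_i$ has barycentric coordinates $m_i(x_i+\xi_i(z))$ in $S$, where $\xi_i(z)=p_i-x_i\sum_lm_lp_l$. On the real span of $u_0,\dots,u_{j-1}$, the forms $\xi_j,\dots,\xi_n$ have a common sign. So if $|\xi_i(z)|<x_i$ for all $i<j$, then $z$ or $-z$ is interior to $S$. The determinant of $\xi_0,\dots,\xi_{j-1}$ on $\bigoplus_{i<j}\Z u_i$ is $\sigma_j$. This lattice has index $\gcd(k_j,\dots,k_n)$ in its saturation. Now apply Minkowski's theorem to the saturation.
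\end{proof}

In the next two lemmas we fix $n$ and consider a sequence of triples $(k,\mm,\mu)$, where $k$ is $\mm$-lc, $k_0\geq\dots\geq k_n$, and $m_i\leq\mu\to\infty$. Constants and asymptotics refer to this sequence. We call it \emph{extremal} if $D\sim2\mu^{2^n}$.

\begin{lem}\label{asymp}
If $\liminf D/\mu^{2^n}>0$, then $D\leq(2+o(1))\mu^{2^n}$ and $m_i\asymp\mu$ for all $i$. In an extremal sequence we have $m_i\sim\mu$ for all $i$, eventually $\gcd(k_{n-1},k_n)=1$, and
$$
\sigma_j\sim\mu^{1-2^j},\qquad x_j\asymp\mu^{-2^j}\qquad(j<n).
$$
\end{lem}

\begin{proof}
Applying the last inequality of Lemma \ref{mink} with both orderings of the last two indices, we get $\pi_{n-1}\sigma_{n-1}\leq2m_{n-1}m_n/D$. Also
$$
\pi_0=1,\qquad \pi_j^2\leq\pi_j\sigma_j\leq(n+1)\mu\,\pi_{j+1}.
$$
Ascending induction gives $\pi_j\geq c\mu^{1-2^j}$. Descending induction then gives $\pi_j\asymp\sigma_j\asymp\mu^{1-2^j}$ for $j<n$, and so $x_j\asymp\mu^{-2^j}$. Put $\gamma_j=\sigma_j/\pi_j\geq\gcd(k_j,\dots,k_n)$. For $j\leq n-2$ we have $m_jx_j=\sigma_j-\sigma_{j+1}\sim\sigma_j$, that is, $\pi_{j+1}\sim\pi_j^2\gamma_j/m_j$. Therefore
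$$
D\leq(2+o(1))\,\frac{m_{n-1}m_n}{\gamma_{n-1}}\prod_{j=0}^{n-2}\Big(\frac{m_j}{\gamma_j}\Big)^{2^{n-1-j}}.
$$
The right side has degree $2^n$ in the $m_i$, which proves the first assertion. In an extremal sequence it forces $m_i\sim\mu$ and $\gamma_j\to1$, and the rest follows.
\end{proof}

\begin{lem}\label{reduce}
Consider an extremal sequence with $n\geq2$. Eventually there are integers $1\leq h_i\leq m_i$ such that $k_0=\sum_{i\geq1}h_ik_i$ and $(k_1,\dots,k_n)$ is $(m_i+h_im_0)_{i\geq1}$-lc.
\end{lem}

\begin{proof}
We use the flatness theorem (see \cite{KL}): a convex body without interior lattice points has lattice width bounded in terms of its dimension.

First we note that
\begin{equation}\label{long}
\max|v_i|\geq c\mu^2\quad\text{for every relation $v\neq0$ with $v_0=0$.}
\end{equation}
Indeed, let $j\geq1$ be the first index with $v_j\neq0$. If $j\leq n-2$, then $x_j\leq nx_{j+1}\max|v_i|$. If $j=n-1$, then $|v_n|\geq k_{n-1}\asymp\mu^{2^{n-1}}$ by coprimality.

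Shrinking $S$ by the factor $\frac12$ towards $u_1/m_1$ gives a simplex without interior lattice points, since $m_1x_1\to0$. So there is a primitive relation $w=(w_0,-h_1,\dots,-h_n)$ with entries $O(\mu)$. By \eqref{long}, we may assume that $w_0\geq1$. As $x_0\sim\sigma_1\sim1/\mu$, the equation $w_0x_0=\sum h_ix_i$ gives $w_0=O(1)$. Note also that $-x_0u_0/\sigma_1\in S$, so $-u_0/2\in S$.

For $i\geq1$ put $u_i'=w_0u_i+h_iu_0$. Put $m_i'=w_0m_i+h_im_0$ if $h_i\geq0$, and $m_i'=w_0m_i+2|h_i|$ otherwise. Then $u_i'/m_i'\in S$. The $u_i'$ span the hyperplane $w=0$ and generate a copy of $M(k')$, where $k'=(k_1,\dots,k_n)$. So $k'$ is $\mm'$-lc. We have $\sum k_im_i'\geq w_0D$ and $m_i'=O(\mu^2)$. Lemma \ref{asymp} for $k'$ gives $m_i'\asymp\mu^2$. Hence $h_i>0$ and $h_i\asymp\mu$.

The simplex $S_1=\conv(u_i/h_i)_{i\geq1}$ lies in the lattice hyperplane $w=-1$. Its lattice width there is at least $c\mu$. To see this, let $w'$ be a relation not proportional to $w$, and put $v=w_0w'-w_0'w$. The width of $v$ on $S_1$ is $w_0$ times that of $w'$. The values $v_i/h_i$ take both signs, so \eqref{long} gives the claim.

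Put $\tau_i=m_i/h_i$ and $\tau=\max\{1,\tau_1,\dots,\tau_n\}$. A point $\sum s_lu_l/h_l$ of $S_1$ is interior to $S$ if $\sum s_l\tau_l<1$. If $\tau_i<1$, this holds on the interior of a homothetic copy of $S_1$ with ratio $(1-\tau_i)/(\tau-\tau_i)$. By flatness this ratio is $O(1/\mu)$. Thus
\begin{equation}\label{excess}
h_i-m_i\leq C(\tau-\tau_i)\quad\text{for all }i\geq1.
\end{equation}
In particular $h_i\leq m_i+O(1)$. Then $w_0\leq(1+o(1))\sigma_1/x_0$, so $w_0=1$. Now $(k',\mm')$ is extremal for some $\mu'\sim\mu^2$. Lemma \ref{asymp} gives $m_i'\sim\mu^2$, so all $\tau_i\to1$. By \eqref{excess}, eventually $h_i\leq m_i$.
\end{proof}

\begin{prop}\label{W=R}
We have $\cW(d,m)=\cT(d,m)=\cR(d,m)$ for $m\gg0$.
\end{prop}

\begin{proof}
Suppose that for infinitely many $m$ there is an $(m,\dots,m)$-lc system $k$ of dimension at most $d$ with $|k|\notin\cR(d,m)$. By Lemma \ref{R}(4), $D=m|k|\geq(2-o(1))m^{2^d}$. By Lemma \ref{asymp}, $k$ eventually has dimension $d$ and the sequence is extremal. We apply Lemma \ref{reduce} $d-1$ times, replacing $\mu$ by $\mu(\mu+1)$ each time. The number $D$ does not change, and $\mm/m$ changes by the moves of Definition \ref{def-R}. We end with an $(ma,mb)$-lc system $(p,q)$. This means that $p\leq mb$ and $q\leq ma$. So $|k|=pa+qb\in\cR(d,m)$, a contradiction.

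Thus $\cW=\cR$. This set is closed under taking divisors by Lemma \ref{R}(3),(4). Hence it equals $\cT$ by Lemma \ref{R}(1),(2).
\end{proof}

\section{Rationally connected pairs}

In this section, all dimensions are at most $d$, and $G$ is a finite cyclic group, possibly trivial. It acts on all the varieties and preserves log discrepancies.

\subsection{Towers}
In order to pass to generic fibres of rational maps, we allow non-projective models. An \emph{open pair} $(X,\omega)$ is a normal quasi-projective variety with a klt pluricanonical form such that $B_X\geq0$. Here the klt condition concerns all valuations of $\CC(X)$.

\begin{defn}\label{step}
A \emph{step} from an open pair $(X,\omega)$ to an open pair $(Z,\omega_Z)$ consists of a birational open pair $(X',\omega)$ and a projective contraction $X'\to Z$ such that:
\begin{itemize}
\item[(a)] each prime divisor on $X'$ which is not a divisor on $X$ has coefficient at least $1/I$ in $B_{X'}$;
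\item[(b)] the general fibre $F$ is a $\frac12$-lc Fano variety of dimension $e>0$;
\item[(c)] each valuation $v$ of $\CC(Z)$ extends to a valuation $w$ of $\CC(X)$ with $A_\omega(w)\leq2A_{\omega_Z}(v)$.
\end{itemize}
Its \emph{threshold} is the least positive integer $t$ such that $(F,(1+\frac1t)B_F)$ is klt. A \emph{tower} is a sequence of steps ending at a point.
\end{defn}

\begin{lem}\label{tower}
A rationally connected projective klt pair $(X,B)$ with $K_X+B\sim_\Q0$ has a $G$-equivariant tower of projective varieties.
\end{lem}

\begin{proof}
Let $\dim X>0$. Take an equivariant $G\Q$-factorial model extracting exactly the exceptional divisors of log discrepancy at most $1-1/I$ (see \cite{BCHM,Pro}). This variety is $\frac12$-lc. Its boundary is nonzero: otherwise it would be canonical by Theorem \ref{HLS}, and so not uniruled. Hence the equivariant MMP for its canonical divisor ends with a Mori fibre space $X'\to Z$ satisfying (a) and (b).

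Let $B^{\rm disc}$ and $M^{\rm mod}$ be the discriminant and moduli parts of the canonical bundle formula on a sufficiently high resolution $Z'$ of $Z$. The log discrepancy of $v$ for $(Z',B^{\rm disc})$ is the minimum of $A_\omega$ over the extensions of $v$. By \cite[Theorem 3.3]{Amb05}, $M^{\rm mod}$ is nef and good. So there is $0\leq M'\sim_\Q M^{\rm mod}$ with $(Z',B^{\rm disc}+2M')$ sub-lc. Let $B_Z$ be the $G$-average of the pushforward of $B^{\rm disc}+M'$. Then $(Z,B_Z)$ is a klt log Calabi--Yau pair satisfying (c). We continue with it.
\end{proof}

By \cite{Bir21}, there are $r_0$ and $C$ such that every $F$ as in (b) has the following properties: $-r_0K_F$ is very ample, $(-K_F)^e\leq C$, and $v(D)\leq CA_F(v)$ for all $v$ and all $0\leq D\sim_\Q-K_F$. Here $A_F$ is the log discrepancy without boundary. We put $r=(d+2)r_0$.

\subsection{Charts}
\begin{defn}
Let $(X,\omega)$ be an open pair of dimension $n$, and let $\ell\in\Z_{>0}^n$. A \emph{chart of size $\ell$} consists of a transcendence basis $x_1,\dots,x_n$ of $G$-eigenfunctions and a $G$-invariant reduced divisor $\Sigma\subset P=(\PP^1)^n$ containing the toric boundary. Writing $\pi\colon Y\to P$ for the normalization of $P$ in $\CC(X)$ and $U=Y\setminus\pi^{-1}\Sigma$, we require that:
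\begin{enumerate}
\item $\deg\pi\leq C$, and $\pi$ is \'etale on $U$;
\item every prime divisor on $U$ is a divisor on $X$;
\item $\Sigma$, $\pi_*B_Y^+$ and $\pi_*B_Y^-$ have multidegree at most $C\ell$.
\end{enumerate}
We put $H=\pi^*\mathcal O_P(\ell)$ and $[\ell]=\prod\ell_i$. A point has the empty chart.
\end{defn}

The constant $C$ grows in the next lemma, which is applied at most $d$ times. The proof combines the use of lc thresholds on fibres to bound volumes, as in \cite{Jia}, with the use of volumes to bound degrees, as in \cite[Section 3]{HMX}.

\begin{lem}\label{lift}
Consider a step with fibre dimension $e$ and threshold $t$. A chart of $(Z,\omega_Z)$ of size $\ell$ extends, by $e$ further coordinates, to a chart of $(X,\omega)$ of size $(t\ell,1,\dots,1)$. If $Z$ is a point and $G$ is trivial, then $x_1$ may be any nonconstant ratio of two sections of $-rK_F$.
\end{lem}

\begin{proof}
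It suffices to find a chart of $X'$. Indeed, by (a) and (3) we can then add to $\Sigma$ the images of the divisors of $U$ which are not on $X$. So assume that $X=X'$. Let $n=\dim Z$, and denote the data of the given chart by $Y_Z,U_Z,H_Z$.

On $F$ we have $A_F\leq(t+1)A_{F,B_F}$. So we can choose an integer $p=Ct$ such that $s=r/p<1$ satisfies
\begin{equation}\label{margin}
(F,B_F+sD)\text{ is klt for all }0\leq D\sim_\Q-K_F.
\end{equation}
Let $W$ be a sufficiently high equivariant smooth projective model of $X$, with a morphism $q\colon W\to Y_Z$. Write $B_W=\sum b_EE$. Define $\Delta=\sum\delta_EE$ by $\delta_E=\min\{1,(1+s)b_E\}$ if $E$ is a divisor on $X$, and $\delta_E=1$ otherwise. We may assume that $\Delta$ has snc support. We may also assume that, for each component $Q$ of $Y_Z\setminus U_Z$, an extension of $\ord_Q$ as in (c) is given by a divisor $E_Q$ on $W$. Put
$$
J=q^*H_Z,\qquad L=K_W+\Delta+(n+2)J.
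$$
Passing to a higher model changes $L$ only by an effective exceptional divisor.

\medskip
\emph{Step 1. We show that $\vol(L)\leq Ct^{-e}[\ell]$.}

On a general fibre $W_z$ of $q$, the volume of $L$ is at most $s^e(-K_F)^e$. This settles the case $n=0$. Let $n\geq1$ and $h=H_Z^n\leq C[\ell]$. By Fujita approximation, after raising $W$ it suffices to bound $P_0^{n+e}$ for a nef and big $\Q$-divisor $P_0$ with $L-P_0$ effective. The numbers $a_j=P_0^{e+j}J^{n-j}$ are log concave, and $a_0\leq Cs^eh$. So it suffices to prove that $a_1\leq Ca_0$.

Let $\Gamma\subset Y_Z$ be the intersection of $n-1$ general members of $|H_Z|$, and put $W_\Gamma=q^{-1}\Gamma$. Both are smooth. Take a rational number $0<\mu<ha_1/((e+1)a_0)$. By Siu's inequality, $P_0|_{W_\Gamma}-\mu W_z$ is big. So there is $0\leq D\sim_\Q L|_{W_\Gamma}-\mu W_z$. Put
$$
\Theta=(2B_W-\Delta)|_{W_\Gamma}+D.
$$
Then $K_{W_\Gamma}+\Theta$ is $\Q$-linearly equivalent to the pullback of a divisor of degree $(2n+1)h-\mu$. On a general fibre, $\Theta$ is the crepant pullback of $(1-s)B_F+D_F$, where $0\leq D_F\sim_\Q-sK_F$. This boundary is klt by \eqref{margin}. The moduli part of the canonical bundle formula has nonnegative degree \cite{Amb04}, so
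$$
(2n+1)h-\mu\geq-2+\sum_{z\in\Gamma}(1-c_z),
$$
where $c_z$ is the lc threshold of the fibre over $z$ with respect to $\Theta$.

Let $z\in U_Z$. If $z$ lies in the image of a vertical component of $\Delta$, then it is a general point of a divisor on $U_Z$. This divisor lies on $Z$, so it is dominated by a divisor $E$ on $X$, and $2b_E-\delta_E\geq0$. Thus in any case some component of the fibre has nonnegative coefficient in $\Theta$, and $c_z\leq1$.

Let $z\in Q\subset Y_Z\setminus U_Z$, and let $\nu$ be the multiplicity of $E=E_Q$ over $Q$. Then
$$
c_z\leq(1-2b_E+\delta_E)/\nu\leq2A_\omega(E)/\nu\leq4A_{\omega_Z}(Q).
$$
By (3), $\sum_QA_{\omega_Z}(Q)\,Q\cdot\Gamma\leq Ch$. Hence $\mu\leq Ch$, and so $a_1\leq Ca_0$.

\medskip
\emph{Step 2. We choose the coordinates.}

The divisor $R=p\Delta-(p+r)B_W$ is supported on $\Delta^{=1}$. Put
$$
L_0=-rK_W+\lfloor R\rfloor\sim_\Q p\big(K_W+\Delta-\tfrac1p\{R\}\big).
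$$
The pair on the right is lc, and $H_Z$ is ample and free. By Popa--Schnell \cite[Variant 1.6]{PS}, the sheaf $q_*\mathcal O_W(L_0+p(n+1)J)$ is therefore globally generated.

On the generic fibre, $-rK_W+R$ is the pullback of $-rK_F$ plus $p\sum A_{F,(1+s)B_F}(E)E$, summed over the exceptional divisors. So the sections of $L_0$ there are those of $-rK_F$. Hence there are $G$-eigensections $\sigma_0,\dots,\sigma_e$ of $L_0+p(n+1)J$ such that the ratios $x_{n+j}=\sigma_j/\sigma_0$ are algebraically independent over $\CC(Z)$. They define a map $F\dashrightarrow\PP^e$ of degree at most $(-rK_F)^e$, so $\deg\pi\leq C$. The last assertion of the lemma is clear from this choice.

\medskip
\emph{Step 3. We bound the degrees.}

Put $n'=n+e$ and $\ell'=(t\ell,1,\dots,1)$. Raise $W$ so that it maps to $Y$, and denote the pullback of $\mathcal O(\ell')$ by $H$. By Step 2, $epL-H$ is pseudo-effective. So Step 1 gives
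$$
\vol\big(K_W+\tfrac12\Delta+(2n'+1)H\big)\leq\vol(CtL)\leq Ct^n[\ell]\leq CH^{n'}.
$$
On a minimal model of $(W,\frac12\Delta)$ over $Y$, the divisor $K+\frac12\Delta+2n'H$ is nef by the bound on lengths of extremal rays. Hence the volume on the left is at least
$$
(K_Y+\tfrac12\Delta_Y+2n'H)\cdot H^{n'-1}\geq(\Ram\pi+\tfrac12\Delta_Y)\cdot H^{n'-1},
$$
where $\Delta_Y$ is the pushforward of $\Delta$. Thus $\pi_*(\Ram\pi+\Delta_Y)$ has multidegree at most $C\ell'$.

Let $\Sigma$ consist of the toric boundary, the branch divisor, and the images of the divisors on $Y$ which are not on $X$. The latter divisors have coefficient $1$ in $\Delta_Y$. By purity, $\pi$ is \'etale on $U$. Finally, $B_Y^+\leq\Delta_Y$ and $B_Y^-\sim_\Q K_Y+B_Y^+$, so (3) holds.
\end{proof}

\subsection{Betti numbers}
Now let $\omega$ be $m$-canonical, and take a chart of size $\ell$. Put $\theta=\bigwedge d\log x_i$ and $f=\theta^m/\omega$. By (1) and (2), $f$ is regular on $U$, with divisor $mB_U$. Extracting an $m$-th root of $f$ over $U\setminus\{f=0\}$ gives an \'etale covering $V^\circ$. It is a dense open subset of a model $V$ of the cyclic covering.

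\begin{lem}\label{betti}
\begin{enumerate}
\item We have $b_n(V^\circ)\leq Cm^{n+1}[\ell]$. A general fibre $V_z^\circ$ of $x_1$ satisfies $b_{n-1}(V_z^\circ)\leq Cm^n[\ell]/\ell_1$.
\item If $X$ is projective and $B_X$ is not big, then $r(\omega)\leq Cm^n[\ell]$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $G$ trivial. Let $u$ be a general affine linear function of the $x_i$, with zero divisor $\Sigma_u\subset P$, and put $U'=U\setminus\{fu=0\}$. The variety $V^\circ$ is smooth, affine and quasi-finite over $\mathbb A^n$. By the Lefschetz theorem \cite[Part II, 1.2]{GM}, its cohomology relative to $\{u=0\}$ is concentrated in degree $n$. So $b_n(V^\circ)\leq m|\chi(U')|$.

We estimate $\chi(U')$ by counting critical points, as in \cite{Huh}. Let $h$ be an equation of $\Sigma$ in the torus. The units $x_i,h,f,u$ define a finite unramified map from $U'$ to a torus. Take an snc compactification $(W,\partial)$ of $U'$ over $Y$ on which their logarithmic differentials generate a locally free subsheaf $\mathcal E\subset\Omega_W^1(\log\partial)$. A general combination of them has nonzero residue along each component of $\partial$. So all its zeros lie in $U'$, where the two sheaves agree. As $\mathcal E$ is globally generated,
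$$
(-1)^n\chi(U')=c_n(\mathcal E)\leq c_1(\mathcal E)^n\leq\vol(K_W+\partial).
$$
The pushforward of $K_W+\partial$ to $Y$ is at most $\pi^*(K_P+\Sigma+\Sigma_u+m\pi_*B_Y^+)$. So this volume is at most $Cm^n[\ell]$. The same argument over a general hyperplane $x_1=z$ completes the proof of (1).

For (2), Nadel vanishing gives a nonzero section of $\mathcal J(P,n\pi_*B_Y^+)\otimes\mathcal O(C\ell)$. After adding its zeros to $\Sigma$, we may assume that $B_U$ has multiplicity less than $1$ at every point. Then $(U,B_U)$ is terminal. So every divisor on $X$ whose centre meets $U$ is a divisor on $U$.

Let $W_0$ be a common resolution of $X$ and $Y$, with the divisors exceptional over both removed. Let $\tilde B$ be the strict transform of $B_X$. For $j>0$ put
$$
\beta(a)=h^0(W_0,jm^2\tilde B+aH)\qquad(a\in\Z_{\geq0}).
$$
The Koszul sequence of two general sections of $H$ shows that $\beta$ is convex. Pushing forward to $X$ gives $\beta(0)=o(j^n)$ as $j\to\infty$. Pushing forward to $Y$ gives $\beta(Cjm^2)\leq C'(jm^2)^n[\ell]$ for large $j$.

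Write a section of $jm(K_W+\partial)$ as $\phi\,\omega^j$. On $W_0$, the function $\phi$ has poles only along divisors $E$ centred outside $U'$, of order at most $jmA_\omega(E)$. Such an $E$ is a component of $B_U$ or lies over $\Sigma\cup\Sigma_u$. Moreover, $A_\omega(E)\leq1$ if $E$ is on $X$. So the poles of $\phi$ are bounded by
$$
jm^2\tilde B+jm\,\pi^*(\Sigma+\Sigma_u+\pi_*B_Y^-).
$$
Therefore $h^0(jm(K_W+\partial))\leq\beta(Cjm)\leq\beta(0)+\beta(Cjm^2)/m$. This gives $\vol(K_W+\partial)\leq Cm^{n-1}[\ell]$, and Lemma \ref{periods}(2) applies.
\end{proof}

The Betti numbers in turn bound the thresholds. Reading off a denominator from monodromy is an idea of Fujino--Mori \cite[Section 3]{FM}.

\begin{thm}\label{chart}
A rationally connected projective klt pair $(X,B)$ of dimension $n$ with $m(K_X+B)\sim0$ has a chart with $m^{n+1}[\ell]\leq m^{2^n+o(1)}$.
\end{thm}

\begin{proof}
Take a tower $X=Z_0,Z_1,\dots,Z_l$, with fibre dimensions $e_i$ and thresholds $t_i$ for $1\leq i\leq l$. Put
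$$
T_i=t_1\cdots t_{i-1},\qquad \Pi_i=m\prod_{j\leq i}(mT_j)^{e_j}.
$$
Lemma \ref{lift} gives a chart in which the coordinates from the $i$-th step have size $T_i$. So $m^{n+1}[\ell]=\Pi_l$. We claim that
\begin{equation}\label{claim}
mT_{i+1}\leq \Pi_i^{1+o(1)}\qquad(0\leq i<l).
\end{equation}
Granting this, $\Pi_{i+1}\leq \Pi_i^{e_{i+1}+1+o(1)}$. The theorem follows, since $\Pi_0=m$ and $\prod(e_i+1)\leq2^n$.

The claim is clear if $i=0$ or $t_i\leq2$. Otherwise we forget $G$ and pass to geometric generic fibres over $Z_i$. To do so, remove from each $Z_j$ with $j<i$ the indeterminacy locus of its map to $Z_i$, and remove its preimage from the model $Z_{j-1}'$. Then base change to $\overline{\CC(Z_i)}\simeq\CC$, and divide the forms by powers of a rational volume form on $Z_i$. Log discrepancies of horizontal valuations do not change. So we get a tower of open pairs with the same $e_j,t_j$ for $j\leq i$, whose first form is $m$-canonical. We keep the notation $(X,\omega)$ and $n$ for its first member. Its last step is $(F,B_F)\to\mathrm{pt}$.

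By the minimality of $t_i$, there is a valuation $v$ with $v(B_F)\geq(t_i-1)A_{F,B_F}(v)$. By Nadel vanishing and our choice of $r$, the sheaf $\mathcal J(F,2B_F)\otimes\mathcal O(-rK_F)$ has a section $\sigma\neq0$. It satisfies
$$
v(\sigma)>2v(B_F)-A_F(v)\geq(t_i-2)A_{F,B_F}(v).
$$
Build a chart of $X$ starting from $x_1=\sigma/\sigma_0$, with $\sigma_0$ general. By (c),
$$
0<\alpha:=\min_{w(x_1)>0}\frac{A_\omega(w)}{w(x_1)}\leq\frac{2^d}{t_i-2}.
$$
The number $\alpha$ is the supremum of those $a$ for which $|x_1|^{-2a}|\eta|^2$ is integrable on $V$ near $x_1=0$.

We may assume that $x_1\colon V\to\PP^1$ is a morphism. As in Lemma \ref{periods}(2), over a dense open subset of $\PP^1$ the spaces $H^{n-1,0}(V_z)$ lie in a polarized rational subvariation of Hodge structure of rank at most $b_{n-1}(V_z^\circ)$. By Lemma \ref{betti}, this rank is at most $C\Pi_i/(mT_i)$. By Schmid's norm estimates \cite{Sch},
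$$
\int_{V_z}|\eta/d\log x_1|^2
$$
has order $|z|^{2\alpha'}$ as $z\to0$, up to powers of $|\log|z||$, where $e^{2\pi\sqrt{-1}\alpha'}$ is a monodromy eigenvalue of this subvariation. Fubini's theorem gives $\alpha'=\alpha$. So the denominator $b$ of $\alpha$ satisfies $\varphi(b)\leq C\Pi_i/(mT_i)$. As $t_i\leq2+2^db$, we obtain \eqref{claim}.
\end{proof}

\section{Proof of the main theorems}

Throughout this section, $N$ denotes the order of $\rho_m(g)$.

\subsection{Klt case}

\begin{thm}\label{thm-klt}
Let $(X,B)$ be a projective connected klt pair of dimension $d$ with $m(K_X+B)\sim0$, and let $g\in\Bir(X,B)$. Then $N\leq m^{2^d-1+o(1)}$. If $N\geq m^{2^d-2+\epsilon}$ and $m$ is large in terms of $d,\epsilon$, then $\Bir(X,B)$ is finite and $g$ is toric.
\end{thm}

\begin{proof}
If $X$ is rationally connected, then $r(\omega)\leq m^{2^d+o(1)}$ by Theorem \ref{chart} and Lemmas \ref{betti} and \ref{periods}. So $N\leq m^{2^d-1+o(1)}$.

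In general, by \cite[Theorem 1.2]{MW} there is a finite quasi-\'etale cover $(F,B_F)\times Y\to(X,B)$, where $F$ is rationally connected and $Y$ is canonical with $K_Y\sim0$. If $X$ is not rationally connected, then $\dim F<d$. The K\"unneth formula and Theorem \ref{HLS} give $r(\omega)\leq Cr(\omega_F)\leq m^{2^{d-1}+o(1)}$. So $N\leq m^{2^{d-1}-1+o(1)}$ in this case.

From now on, let $N\geq m^{2^d-2+\epsilon}$ with $m$ large. Then $X$ is rationally connected. Replace $(X,B)$ by a $\Q$-factorial terminal model \cite{BCHM}, on which $\Bir(X,B)$ acts by isomorphisms in codimension one. If $B$ were not big, Lemma \ref{betti}(2) would give $N\leq m^{2^d-2+o(1)}$. So $B$ is big. We replace $X$ by the log canonical model of $(X,(1+\delta)B)$ for a small rational $\delta>0$. Now $\Bir(X,B)$ acts by automorphisms of a klt pair with ample log canonical divisor, so it is finite.

Take a chart as in Theorem \ref{chart} for $G=\langle g\rangle$. The group $G$ acts on $T=(\CC^*)^d$ by translations, with kernel of order at most $\deg\pi$. So the lattice $\Lambda\subset\Z^d$ of invariant characters has index at least $N/C$. Let $h$ and $h_1$ be Laurent polynomials defining $\Sigma\cap T$ and the closure of $m\pi_*B_U$ in $T$. They are $G$-eigenfunctions. So the differences of exponents of $h$, and those of $h_1$, lie in $\Lambda$.

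These differences span $\mathbb R^d$. Otherwise, a nontrivial one-parameter subgroup preserves $T^\circ=T\setminus\{hh_1=0\}$. A multiple of it lifts to the finite \'etale cover $\pi^{-1}T^\circ$. There $f$ is a unit, hence an eigenfunction for this action of $\CC^*$. So the finite measure $|\omega|^{2/m}$ is multiplied by constants, and must be invariant. This is absurd, since a small open set has infinitely many disjoint translates.

If $h$ is not a monomial, we can choose $d$ independent differences, one of which comes from $h$. Their determinant is at most $Cm^{d-1}[\ell]\leq m^{2^d-2+o(1)}$, contradicting the size of $N$. So $\Sigma$ is the toric boundary, and $U\to T$ is finite \'etale. Hence $U$ is a torus, on which $G$ acts faithfully by translations, and $f$ is a Laurent polynomial on $U$.

Let $\mathcal S$ be the set of exponents of $f$. Since $\omega$ is klt, $0$ is interior to $\conv\mathcal S$. The norm of $f$ to $T$ is $h_1$ up to a monomial, so $\conv\mathcal S$ has normalized volume at most $Cm^d[\ell]$. The set $\mathcal S$ lies in a coset of a sublattice of index $|G|\geq N$. A triangulation using all points of $\mathcal S$ has at least $|\mathcal S|-d$ maximal simplices. Therefore
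$$
|\mathcal S|\leq d+Cm^d[\ell]/N\leq m.
$$

Let $E$ be a prime divisor on $X$, and put $\partial_i=x_i\,\partial/\partial x_i$. For a rational function $\phi\neq0$, the form $(\partial_i\phi/\phi)\theta$ is a wedge product of logarithmic differentials. So it has at most a simple pole along $E$, and the same holds for $\theta$. Thus $A_\theta(E)\geq0$ and
$$
\ord_E(\partial_i\phi)\geq\ord_E\phi-A_\theta(E).
$$
We can isolate any monomial of $f$ by applying $|\mathcal S|-1$ operators of the form $\partial_i-a$ with $a\in\Q$. Hence, for all $u\in\mathcal S$,
$$
\ord_E\chi^u\geq\ord_Ef-mA_\theta(E)=-mA_\omega(E)\geq-m.
$$
So the toric valuation given by $w_E(u)=\ord_E\chi^u$ has log discrepancy at most $1$. Only finitely many $w_E$ are nonzero. They generate the cocharacter space as a convex cone, because every nontrivial character has a pole on $X$. The face fan of their convex hull defines a projective toric compactification $X'$ of $U$ with $B_{X'}\geq0$. So $g$ is toric.
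\end{proof}

\subsection{Non-klt case}
The following reduction is standard (cf. \cite{OAI,HLS}).

\begin{thm}\label{thm-nonklt}
Let $(X,\Delta)$ be a projective connected non-klt lc pair of dimension $d$ with $m(K_X+\Delta)\sim0$, and let $g\in\Bir(X,\Delta)$. Then $N$ divides $2N'$, where $N'$ is the order of $\rho_m(g')$ for a klt pair of smaller dimension. In particular, $N\leq m^{2^{d-1}-1+o(1)}$.
\end{thm}

\begin{proof}
We may assume that $(X,\Delta)$ is dlt. A minimal lc centre carries a klt pair $(S,\Delta_S)$ with $m(K_S+\Delta_S)\sim0$, and $\omega^2$ has a nonzero residue on it. By \cite[Lemma 2.16]{FG}, $g$ induces a B-birational map from $S$ to a minimal lc centre $S'$, which multiplies this residue by $\rho_m(g)^2$. By \cite[Theorem 10 and Proposition 14]{Kol}, there is a B-birational map $S'\dashrightarrow S$ preserving the residue. The composite $g'$ satisfies $\rho_m(g')^2=\rho_m(g)^2$. Now apply Theorem \ref{thm-klt}.
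\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{W=R} and Lemma \ref{toric}, we have $\cW=\cR=\cT\subset\cI$ for large $m$. Let $N\in\cI(d,m)$. If $N\leq m^{2^d-1}$, then $N\in\cR(d,m)$ by Lemma \ref{R}(4). Otherwise $N\in\cT(d,m)$ by Theorem \ref{main-toric} and Lemma \ref{toric}.
\end{proof}

\subsection{Surfaces}

\begin{lem}\label{surface}
Let $m\geq3$, let $(S,B)$ be a projective connected lc surface pair with $m(K_S+B)\sim0$, and let $g\in\Bir(S,B)$. Then either $(S,B)$ is klt and $g$ is toric, or $N$ divides one of the following numbers:
\begin{itemize}
\item[(i)] $2n$, where $n\leq4m+4$;
\item[(ii)] $6n/\gcd(6,m)$, where $n\leq\max\{12,2m\}$;
\item[(iii)] $34$, $38$, $40$, $44$, $50$.
\end{itemize}
\end{lem}

\begin{proof}
A klt curve pair is an elliptic curve, or $\PP^1$ with between $3$ and $2m$ boundary points. So $N'\leq\max\{6,2m\}$ in Theorem \ref{thm-nonklt}, and the non-klt case gives (i). We may now assume that $(S,B)$ is terminal. Then $S$ is smooth and $g$ is an automorphism. By the MMP and abundance for $(S,(1+\delta)B)$, the divisor $B$ becomes semiample on a contraction $S_0$ of $S$.

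\medskip
\emph{Case $\kappa(B)=0$.} The boundary on $S_0$ is zero. The index one cover of $S_0$ is birational to a K3 or abelian surface. So $\rho_m(g)=\zeta^m$, where the order of $\zeta$ has Euler function at most $20$. Such an order divides $6n$ with $n\leq11$, or one of $26,28,32,34,38,40,44,50$. This gives (i), (ii) or (iii).

\medskip
\emph{Case $\kappa(B)=1$.} The Iitaka fibration is a $g$-equivariant genus one fibration, and $B$ is vertical. We may assume that it is relatively minimal. By the canonical bundle formula, the base is $\PP^1$. Let $n$ be the order of $g$ on the base, and let $\nu\in\{2,4,6\}$ be the number of automorphisms of the Jacobian of a general fibre. If $n$ is finite, then $N$ divides $n\nu/\gcd(\nu,m)$.

If the $j$-invariant is not constant, then $\nu=2$ and $n\leq\deg j\leq12\chi(\mathcal O_S)\leq12$. If it is constant, the discriminant part has degree $2$. Its coefficients are less than $1$, and they are at least $\min\{1/\nu,1/m\}$ by Kodaira's classification. Its support has at least three points, so $n$ is finite and the support contains a free orbit. Hence $n\leq\max\{2\nu,2m\}$. We get (i) if $\nu\leq4$, and (ii) if $\nu=6$.

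\medskip
\emph{Case $\kappa(B)=2$.} Here $S$ is rational and $G=\langle g\rangle$ is finite. We replace $S$ by a $G$-minimal model and push $B$ forward. Then $S$ is a del Pezzo surface of invariant Picard rank one, or a conic bundle of invariant Picard rank two (see \cite{DI}). If $S=\PP^2$, or if the conic bundle is smooth, then $g$ lies in a maximal torus of $\operatorname{Aut}^0(S)$ and is toric.

Consider the other del Pezzo surfaces. In degree at most $5$, the group $G$ embeds in $W(E_8)$, so $|G|$ divides $14$, $18$, $20$, $24$ or $30$. In degree $6$, $g$ rotates the hexagon of lines transitively and has order $6$. On $\PP^1\times\PP^1$ we can write $g(x,y)=(y,\xi x)$. The exponents of $\theta^m/\omega$ lie in $[-m,m]^2$ and do not all have the same total degree. As this function is an eigenfunction of $g^2$, the order of $\xi$ is at most $4m$. All these cases give (i).

Finally, let $S$ be a conic bundle with $s>0$ singular fibres. The components of each are exchanged by some element of $G$, so there is no invariant section. Hence the kernel of the action on the base has order at most $2$. Indeed, otherwise its two fixed points on the geometric generic fibre have different multipliers, and each gives an invariant section.

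The order $n$ of $g$ on the base is at most $s$. Otherwise all singular fibres lie over fixed points, so $s\leq2$ and $g$ exchanges the components of each. Take a section $\Gamma$ with $\Gamma^2<0$. Then $(\Gamma-g\Gamma)^2=-s$ and $(\Gamma-g^2\Gamma)^2=0$. So $\Gamma$ and $g\Gamma$ form an invariant pair of disjoint $(-1)$-curves, contradicting minimality.

Let $\Gamma$ be a component of $B$ with coefficient $b$ and $K_S\cdot\Gamma>0$. It is horizontal, and $K_S\cdot\Gamma\leq-b\Gamma^2\leq b(K_S\cdot\Gamma+2)$. As $b\leq1-1/m$, we get $K_S\cdot\Gamma\leq2m-2$. The horizontal coefficients sum to at most $2$, so $s-8=K_S\cdot B\leq4m-4$. This gives (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-surface}]
For the equality, by Lemmas \ref{toric} and \ref{surface} it suffices to show that the numbers in (i)--(iii) lie in $\cT(2,m)$. This set is closed under taking divisors and contains $\cR(2,m)$. The final pairs $(a,b)$ in Definition \ref{def-R} include all those with $2\leq a,b\leq m+1$.

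For (i), take $(a,b)=(2,4)$ with $(p,q)=(p,1)$ or $(4m-1,2)$, and $(a,b)=(4,4)$ with $(p,q)=(2m+1,1)$. Case (ii) is contained in (i) if $m=3$. Otherwise take $q=1$, with $a=b=3$ if $m=4$ and $a=b=6$ if $m\geq5$. For (iii), we have $34=11\cdot2+3\cdot4$, $38=11\cdot2+4\cdot4$, $40=9\cdot4+4$ and $44=10\cdot4+4$. The system $(30,11,9)$ has sum $50$. It is $(3,3,3)$-spanning, by the relations $(2,-3,-3)$, $(-3,0,10)$ and $(-3,9,-1)$.

The number $N_2=(m+1)(2m^2+2m-1)$ occurs by Lemma \ref{R}(3). It remains to show that $|k|\leq N_2$ for every spanning system $k$. In dimension $1$ we have $|k|\leq2m$. Let $k_0\geq k_1\geq k_2$. Then $\sum x_i=1/m$, and $|k|\leq1/(x_0x_1)$ by Lemma \ref{mink}. Take a relation with $w_0\geq1$ and all $w_i\geq-m$. Note that $\sum x_i(w_i+m)=1$.

If $w=(1,-m,-m)$, then $|k|=(m+1)(k_1+k_2)$ and $\gcd(k_1,k_2)=1$. The inequality above reads $k_1\leq m(m+1)$, so $|k|\leq N_2$. Otherwise $(m+1)x_0+x_2\leq1$. Together with $x_0\geq x_1\geq x_2\geq0$, this defines a quadrilateral in the plane $\sum x_i=1/m$. The convex function $1/(x_0x_1)$ takes the values
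$$
4m^2,\qquad9m^2,\qquad m(m+1)^2,\qquad\frac{m^2(2m+1)^2}{2m-1}
$$
at its vertices. All four are at most $N_2$ for $m\geq3$.
\end{proof}

\begin{rem}\label{rem-K3}
For $m\leq2$, the components of the cyclic covering of a klt surface pair are birational to K3 or abelian surfaces. So $\varphi(mN)\leq20$ and $mN\leq66$. Non-klt pairs have $N\leq12$. Thus $\max\cI(2,m)=66/m$, attained by Kond\=o's K3 surface \cite{Kon}.
\end{rem}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor-bound}]
The image of $\rho_m$ is cyclic, so the first two assertions follow from Theorem \ref{main} and Lemma \ref{R}(3),(4). The last one follows from these, since $\log\operatorname{lcm}(1,\dots,n)\sim n$ by the prime number theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-index}]
Let $N$ be minimal with $Nm(K_X+\Delta)\sim0$, and let $\Omega$ be the corresponding $Nm$-canonical form. Adjoining an $N$-th root $\omega$ of $\Omega$ gives a cyclic covering $\tilde X\to X$, which is connected by minimality. Over a prime divisor of coefficient $1-a/(mb)$, the ramification index divides $b$. So the log discrepancy upstairs is at most $a/m\leq1$. Thus $\omega$ defines an lc pair with $m(K_{\tilde X}+B_{\tilde X})\sim0$, and the Galois group acts faithfully on $\omega$. Hence $N\in\cI(d,m)=\cT(d,m)$.

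Conversely, for $N\in\cT(d,m)$ take $(X,B)$ and $g$ as in Lemma \ref{toric}. By the ramification formula, the quotient pair by $\langle g\rangle$ has coefficients in the given set. The form $\omega^j$ descends to it exactly when $N$ divides $j$.
\end{proof}

\end{document}
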